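# The Price of Treating Blocks as Independent, with Applications to the Extremal Index

Claude

*Autonomous unpublished manuscript*

**Abstract:** Blocks methods for stationary sequences rest on the approximation of dependent blocks by independent ones. The classical error bounds grow with the number of blocks, so that limit theorems for blocks estimators tie the block size to the sample size and to a mixing rate. We bound the error independently of the number of blocks. For products of functions bounded by one, and hence for characteristic functions and distributions of maxima, the worst-case error has the exact order $\min\{1,\sum_j\varrho(2^j)\}$, where $\varrho$ denotes the maximal correlation coefficients of the blocks. A power of the same quantity bounds the error in the distribution function of every additive statistic, without stationarity or moments. As an application, blocks estimators of the extremal index are asymptotically normal for every block sequence under a logarithmic mixing rate. We also give a necessary and sufficient condition for their consistency under Leadbetter's condition, and show that no estimator is consistent for all absolutely regular sequences.

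**AMS 2000 subject classifications:** Primary 60G70, 60E15; secondary 60F05, 62G20, 62G32.

**Keywords and phrases:** block maxima, clusters of extremes, extremal index, Kolmogorov distance, maximal correlation coefficient, sliding blocks, stationary time series, Volkonskii–Rozanov inequality.

## 1. Introduction

Consider a strictly stationary sequence $(X_n)_{n\in\mathbb N}$ whose marginal distribution function $F$ is continuous. Write $\bar F=1-F$ and $M_n=\max\{X_1,\dots,X_n\}$, and let $u_n(\tau)$ be the smallest solution of $n\bar F(u)=\tau$. The sequence has extremal index $\theta\in(0,1]$ if
$$\Pr\big(M_n\le u_n(\tau)\big)\to e^{-\theta\tau}\qquad\text{for every }\tau>0.$$
For the probabilistic background, see [15], [19] and [20].

The limit theory of maxima and the statistical theory of $\theta$ rely on the same device. The sample is cut into $k$ blocks of length $r$, the last $l$ observations of each block are discarded, and the remaining pieces are treated as independent. The usual justification is the inequality of Volkonskii and Rozanov [29]. If $f_i$ is a function of the $i$th piece with $|f_i|\le1$, then
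$$\Big|\mathrm E\prod_{i=1}^kf_i-\prod_{i=1}^k\mathrm Ef_i\Big|\le16(k-1)\,\alpha(l),\tag{1.1}$$
where $\alpha(l)$ is the strong mixing coefficient. Leadbetter's lemma for maxima [19] and the coupling of absolutely regular sequences carry the same factor $k-1$.

This factor is the origin of assumptions such as $k_n\alpha(l_n)\to0$, which restrict the block size in terms of an unknown rate. Robert, Segers and Ferro [24] introduced the sliding blocks estimator of $\theta$ and proved its asymptotic normality under a condition of this kind on the maximal correlation coefficients. They also assumed a limiting cluster size distribution and a moment of order larger than two. Growth conditions of the same kind appear in [1], [5], [14] and [23], and for general cluster functionals in [7], [9] and [10].

Our objective is to determine the true size of the error in (1.1). Let $\varrho(d)$ be the maximal correlation between the pieces up to a given one and those at least $d$ places further on. The main result is that, for any number of pieces,
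$$\Big|\mathrm E\prod_{i=1}^kf_i-\prod_{i=1}^k\mathrm Ef_i\Big|\le20\sum_{j\ge0}\varrho(2^j).\tag{1.2}$$
Together with the trivial bound 2, this is sharp up to an absolute constant for every $k$ and every prescribed sequence of bounds on the coefficients. We then obtain a bound free of $k$ for the distribution function of an arbitrary additive statistic of the pieces.

For the extremal index, these inequalities give asymptotic normality for every block sequence, with no assumption on the clusters. We complete this by determining exactly when the estimators are consistent.

The series in (1.2) is familiar from the central limit theorem of Ibragimov [16]. See [2] for the sharpness of that theorem, [28] for triangular arrays, [21] for recent work, and [27] for the use of the series in controlling small jumps in stable limit theorems. Variance bounds in terms of the series are classical [3]. For Markov chains, estimates that are uniform in the length can be obtained by operator methods [13], [22]. We have not found (1.2), or its version for distribution functions, in the literature. Its proof uses a Whitney decomposition of the pairs of indices. The error is charged to a total weight instead of the number of factors, an idea that has a counterpart in the theory of pseudorandomness [4].

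Section 2 introduces the estimators. The comparison inequalities are stated in Section 3. Consistency and asymptotic normality are treated in Section 4, variance estimation in Section 5, and examples in Section 6. The proofs are collected in the appendices.

## 2. The estimators

For integers $0\le a<b$, put $M_{a,b}:=\max_{a<t\le b}X_t$ and $N_{a,b}(u):=\sum_{a<t\le b}I(X_t>u)$. Write $N_r:=N_{0,r}$ and
$$F_r(u):=\Pr(M_r\le u),\qquad\theta_r(u):=-\frac{\log F_r(u)}{r\bar F(u)}.$$
With $k:=\lfloor n/r\rfloor$, the disjoint and sliding blocks estimators of $F_r$ are
$$\hat F^{\rm dj}_{n,r}(u):=\frac1k\sum_{i=1}^kI(M_{(i-1)r,ir}\le u),\qquad\hat F^{\rm sl}_{n,r}(u):=\frac1{n-r+1}\sum_{t=0}^{n-r}I(M_{t,t+r}\le u).$$
Let $\hat\tau_{n,r}(u):=(r/n)N_n(u)$. Given $\tau>0$, let $\hat u$ be the $(\lfloor n\tau/r\rfloor+1)$th largest observation, so that
$$\hat u\le u\iff\hat\tau_{n,r}(u)\le\tau.\tag{2.1}$$
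For $\mathrm m\in\{\mathrm{dj},\mathrm{sl}\}$, the estimators of $\theta$ at a deterministic and at a random threshold are
$$\hat\theta^{\rm m}_{n,r}(u):=-\frac{\log\hat F^{\rm m}_{n,r}(u)}{\hat\tau_{n,r}(u)},\qquad\tilde\theta^{\rm m}_{n,r}(\tau):=-\frac{\log\hat F^{\rm m}_{n,r}(\hat u)}{\tau}.$$
Up to rounding and the treatment of ties, these are the estimators of [23] and [24]. A *block sequence* is any integer sequence with $r_n\to\infty$ and $r_n=o(n)$. We put $k_n:=\lfloor n/r_n\rfloor$.

For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let $\rho(\mathcal A,\mathcal B)$ be the supremum of $|\mathrm{corr}(\xi,\eta)|$ over $\xi\in L_2(\mathcal A)$ and $\eta\in L_2(\mathcal B)$. Fix a level $u_0\ge-\infty$ with $F(u_0)<1$, and let $\mathcal F_{a,b}$ be generated by the variables $X_t\vee u_0$, $a<t\le b$. Put
$$\rho(l):=\sup_{t\ge1}\rho(\mathcal F_{0,t},\mathcal F_{t+l-1,\infty}),\qquad\bar\rho(r):=\sum_{j\ge0}\rho(2^jr).$$
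Ibragimov's condition reads
$$\bar\rho(1)<\infty.\tag{2.2}$$
It implies $\bar\rho(r)\to0$, and it holds as soon as $\rho(l)=O\big((\log l)^{-1-\delta}\big)$ for some $\delta>0$. It is neither weaker nor stronger than a polynomial rate of strong mixing.

## 3. Comparison with independent blocks

The first three results do not involve stationarity assumptions. They are proved, together with their corollary, in Appendix A. Let $\mathcal G_1,\dots,\mathcal G_k$ be arbitrary $\sigma$-fields on a probability space. Put
$$\varrho(l):=\max_{1\le a\le k-l}\rho\big(\mathcal G_1\vee\dots\vee\mathcal G_a,\ \mathcal G_{a+l}\vee\dots\vee\mathcal G_k\big),\qquad R:=\sum_{j\ge0}\varrho(2^j),$$
where $\varrho(l):=0$ for $l\ge k$.

**Theorem 3.1.** *Let $f_i$ be complex-valued and $\mathcal G_i$-measurable with $|f_i|\le1$, and put $W:=\sum_{i=1}^k(1-|\mathrm Ef_i|^2)$. Then*
$$\Big|\mathrm E\prod_{i=1}^kf_i-\prod_{i=1}^k\mathrm Ef_i\Big|\le\min\Big\{20R,\ \tfrac12(e^{5R}-1)W\Big\}.\tag{3.1}$$

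Let $Y_i\in L_2(\mathcal G_i)$ be real. Taking $f_i=\exp\{\mathrm is(Y_i-\mathrm EY_i)\}$ in the second bound and letting $s\to0$ yields a form of the classical variance inequality:
$$\Big|\mathrm{var}\Big(\sum_iY_i\Big)-\sum_i\mathrm{var}(Y_i)\Big|\le(e^{5R}-1)\sum_i\mathrm{var}(Y_i).\tag{3.2}$$

The order $\min\{1,R\}$ is already attained by maxima of stationary sequences.

**Theorem 3.2.** *Let $k\ge2$ and $1\ge\varrho_1\ge\varrho_2\ge\dots\ge0$. There are a stationary max-stable sequence with $\rho(l)\le\varrho_l$ for all $l$ (and $u_0=-\infty$) and a level $u$ such that*
$$\Pr(M_k\le u)-F(u)^k\ge\frac1{200}\min\Big\{1,\sum_{2^j<k}\varrho_{2^j}\Big\}.$$

Nothing like Theorem 3.1 holds for the coefficients of strong mixing or absolute regularity. Take $X_i=\max(Z_{i-1},Z_i)$ with iid $Z_i$ and $\Pr(Z_1>u)=1/k$. For the events $\{X_i\le u\}$, those coefficients are $O(1/k)$ at lag one and zero at all other lags. Yet $\Pr(M_k\le u)\to e^{-1}$ while $F(u)^k\to e^{-2}$.

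Uniformly close characteristic functions need not belong to uniformly close distribution functions, so the next result requires a separate argument.

**Theorem 3.3.** *Let $Y_i$ be real-valued and $\mathcal G_i$-measurable, and let $Y_1^*,\dots,Y_k^*$ be independent, with $Y_i^*$ distributed as $Y_i$. If $0<R\le1/10$, then*
$$\sup_{x\in\mathbb R}\Big|\Pr\Big(\sum_{i=1}^kY_i\le x\Big)-\Pr\Big(\sum_{i=1}^kY_i^*\le x\Big)\Big|\le C\big\{R\log^2(1/R)\big\}^{1/3},$$
*where $C$ is an absolute constant. In particular, with a larger $C$, the left-hand side is at most $CR^{1/4}$ whatever the value of $R$.*

The summands may have atoms and arbitrarily heavy tails, and their sum need not be close to any limit law. We do not know the best exponent in Theorem 3.3. Theorem 3.2, with $Y_i=I(X_i>u)$, shows that it cannot exceed one.

We return to the stationary sequence and put $\varepsilon_{r,l}:=\rho(l)+\bar\rho(r)$. Under (2.2), this tends to zero as $l,r\to\infty$.

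**Corollary 3.4.** *Let $1\le l\le r/2$.*

*(i) For every $k$, the $\sigma$-fields $\mathcal G_i=\mathcal F_{(i-1)r,ir-l}$ satisfy $R\le\varepsilon_{r,l}$. Hence the characteristic function of a sum of $\mathcal G_i$-measurable random vectors is within $20\varepsilon_{r,l}$ of its value for independent blocks. For real summands, the distribution function is within $C\varepsilon_{r,l}^{1/4}$ of its value for independent blocks.*

*(ii) For every $n\ge r$,*
$$\sup_{u\ge u_0}\big|F_n(u)-F_r(u)^{n/r}\big|\le20\,\varepsilon_{r,l}+4l/r+6r/n.$$

By part (i), under (2.2) every weak limit theorem for sums of independent random vectors carries over to the shortened blocks as soon as $l_n\to\infty$. This covers normal, stable and compound Poisson limits alike, and the number of blocks plays no role.

Part (i) is also a finite-sample statement about estimators. If $N^{(i)}$ counts the exceedances of a level $u\ge u_0$ in the $i$th shortened block, the classical blocks estimator of $\theta$ is $\sum_iI(N^{(i)}>0)/\sum_iN^{(i)}$, with $0/0:=0$. It is at most $x\ge0$ exactly when $\sum_i\{I(N^{(i)}>0)-xN^{(i)}\}\le0$. Its distribution function is therefore within $C\varepsilon_{r,l}^{1/4}$ of the one for independent blocks, for every sample size. The same applies to order statistics of the block maxima above $u_0$, and so to distribution-free confidence bounds for return levels.

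## 4. Weak consistency and asymptotic normality

The results of this section are proved in Appendix B. Consistency needs much less than (2.2). Recall that Leadbetter's condition $D(u_n)$ holds if, for some $l_n=o(n)$,
$$\max_{I,J}\Big|\Pr\Big(\max_{t\in I\cup J}X_t\le u_n\Big)-\Pr\Big(\max_{t\in I}X_t\le u_n\Big)\Pr\Big(\max_{t\in J}X_t\le u_n\Big)\Big|\to0,$$
where $I$ and $J$ range over the subsets of $\{1,\dots,n\}$ with $\max I+l_n\le\min J$.

**Theorem 4.1.** *Suppose that $(X_n)$ has extremal index $\theta$ and satisfies $D(u_n(\tau))$ for every $\tau>0$. For $\mathrm m\in\{\mathrm{dj},\mathrm{sl}\}$, the following are equivalent.*

*(a) For every $\tau>0$, the variables $N_r(u_r(\tau))$, $r>\tau$, are uniformly integrable.*

*(b) For every $\tau>0$ and every block sequence, $\tilde\theta^{\rm m}_{n,r_n}(\tau)\xrightarrow{p}\theta$.*

*In that case $\hat\theta^{\rm m}_{n,r_n}(u_{r_n}(\tau))\xrightarrow{p}\theta$ as well.*

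When the exceedances have a compound Poisson limit, (a) says that the limiting mean cluster size equals $1/\theta$. Smith [26] showed that this can fail. No other estimator avoids the difficulty.

**Theorem 4.2.** *Let $T_n=T_n(X_1,\dots,X_n)$ converge in probability to $1$ for every finitely dependent stationary sequence with continuous margins and extremal index $1$. For every $\theta\in(0,1)$, there is an absolutely regular stationary sequence with continuous margins and extremal index $\theta$ for which $T_n\xrightarrow{p}1$ along a subsequence.*

We turn to asymptotic normality. Let $u_n\ge u_0$ and $p_n:=\bar F(u_n)$. Consider window lengths $r_n\ge1$ with $r_np_n=O(1)$, and measurable functions $h_n$ such that
$$h_{n,t}:=h_n(X_{t+1}\vee u_0,\dots,X_{t+r_n}\vee u_0)\qquad\text{satisfies}\qquad|h_{n,t}|\le N_{t,t+r_n}(u_n).$$
The associated disjoint and sliding sums are $\sum_{i=0}^{k_n-1}h_{n,ir_n}$ and $r_n^{-1}\sum_{t=0}^{n-r_n}h_{n,t}$. A *blocks statistic* is a linear combination, with bounded coefficients, of a fixed number of such sums. The functions and the window lengths may differ between the sums.

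**Theorem 4.3.** *Assume (2.2) and $np_n\to\infty$. For every blocks statistic $S_n$, the sequence $\sigma_n^2:=\mathrm{var}(S_n)/(np_n)$ is bounded, and*
$$\mathrm E\exp\Big(\mathrm is\,\frac{S_n-\mathrm ES_n}{\sqrt{np_n}}\Big)-e^{-s^2\sigma_n^2/2}\to0,\qquad s\in\mathbb R.$$

The theorem covers fixed windows, the regime $r_np_n\to0$ of runs estimators and cluster functionals, and the regime $r_np_n\to\tau$ of block maxima. The Lindeberg condition is not assumed; it is derived from (2.2).

For the estimators of $\theta$, fix $\tau>0$ and put $\alpha:=\theta\tau$ and $c_r^2:=\theta\,\mathrm{var}\{N_r(u_r(\tau))\}/\tau-1$. Define
$$v_r^{\rm dj}:=\frac{\theta^2}{\alpha^2}(e^\alpha-1-\alpha)+\frac{\theta^2c_r^2}\alpha,\qquad v_r^{\rm sl}:=\frac{2\theta^2}{\alpha^3}\Big(e^\alpha-1-\alpha-\frac{\alpha^2}2\Big)+\frac{\theta^2c_r^2}\alpha.\tag{4.1}$$
These are the variance functions found in [24], except that $c_r^2$ need not converge. To centre at $\theta$ we need the bias condition
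$$\theta_{r_n}\big(u_{r_n}(\tau+z/\sqrt{k_n})\big)-\theta=o(1/\sqrt{k_n})\qquad\text{for every }z\in\mathbb R.\tag{4.2}$$
It holds whenever $k_n$ grows slowly enough.

**Corollary 4.4.** *Suppose that $(X_n)$ has extremal index $\theta$ and satisfies (2.2). Then $c_r^2$ is bounded and $\liminf_rc_r^2\ge0$. For every block sequence and $\mathrm m\in\{\mathrm{dj},\mathrm{sl}\}$, with $u=u_{r_n}(\tau)$,*
$$\sqrt{k_n/v^{\rm m}_{r_n}}\,\big(\hat\theta^{\rm m}_{n,r_n}(u)-\theta_{r_n}(u)\big)\xrightarrow{d}N(0,1).$$
*If (4.2) holds, then also*
$$\sqrt{k_n/v^{\rm m}_{r_n}}\,\big(\tilde\theta^{\rm m}_{n,r_n}(\tau)-\theta\big)\xrightarrow{d}N(0,1).$$

Expanding the exponentials shows that $v_r^{\rm dj}-v_r^{\rm sl}$ is a positive constant. The advantage of sliding blocks thus persists for every block sequence.

## 5. Estimating the asymptotic variance

Following [24], we estimate $c_r^2$ from sliding counts, here at the random threshold:
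$$\hat c^2_{n,r}:=\frac{\tilde\theta^{\rm sl}_{n,r}(\tau)}\tau\Big(\frac1{n-r+1}\sum_{t=0}^{n-r}N^2_{t,t+r}(\hat u)-\tau^2\Big)-1.$$

**Proposition 5.1.** *If $(X_n)$ has extremal index $\theta$ and satisfies (2.2), then $\hat c^2_{n,r_n}-c^2_{r_n}\xrightarrow{p}0$ for every block sequence.*

The proof is in Appendix C. Substituting the estimates of $\theta$ and $c_r^2$ into (4.1) gives confidence intervals for $\theta$ that are asymptotically valid under (2.2) and (4.2) alone.

## 6. Examples

Finitely dependent sequences satisfy (2.2). So do the following ones, with $u_0=-\infty$.

**Example 6.1** (Reversible Markov chains)**.** The transition operator of a reversible, geometrically ergodic chain has norm less than one on the centred functions in $L_2$ [25]. For any function of such a chain, $\rho(l)$ therefore decays geometrically.

**Example 6.2** (Max-autoregressive process)**.** Let $X_n=\max(aX_{n-1},Z_n)$ be stationary, with $0<a<1$ and iid unit Fréchet $Z_n$. Represent $X_{t+l}$ as the largest height in a Poisson process whose points carry independent uniform marks, and $a^lX_t$ as the largest height among the points with mark at most $a^l$. A function of the height alone and a function supported on these marks make an angle with cosine at most $a^{l/2}$. The Markov property and the argument following (A.4) below give $\rho(l)\le a^{l/2}$.

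**Example 6.3** (ARCH(1) process)**.** Let $X_n=(\omega+\lambda X_{n-1}^2)^{1/2}Z_n$ be stationary, with $\omega,\lambda>0$ and iid standard normal $Z_n$. Denote its density by $\pi$ and its transition operator by $P$. By [8], $\Pr(|X_1|>x)\sim cx^{-\kappa}$, where $\mathrm E|\sqrt\lambda Z_1|^\kappa=1$.

Put $V(x)=(1+x^2)^{\kappa/4}$ and $\delta=\mathrm E|\sqrt\lambda Z_1|^{\kappa/2}<1$. Then $PV/V\to\delta$ at infinity. The measures $\pi P$ and $(V\pi)P$ have densities that decrease in $|x|$. Breiman's lemma and the monotone density theorem thus give first $\pi(x)\sim c'|x|^{-\kappa-1}$ and then $P^*V/V\to\delta$.

By Schur's test, the compression of $P$ to $\{|x|>K\}$ has norm less than one for large $K$. The rest of $P$ is Hilbert–Schmidt. If $P$ had norm one on the centred functions, this norm would therefore be attained, which is impossible for a positive transition density. Hence $\rho(l)$ decays geometrically.

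## Appendix A: Proofs for Section 3

### A.1. Proof of Theorem 3.1

For complex variables, put $\mathrm{cov}(\xi,\eta):=\mathrm E\xi\eta-\mathrm E\xi\,\mathrm E\eta$. The bound $|\mathrm{cov}(\xi,\eta)|\le\rho(\mathcal A,\mathcal B)\|\xi\|_2\|\eta\|_2$ remains valid, because a real operator between Hilbert spaces and its complexification have the same norm.

For an interval of indices $I$, write
$$P_I:=\prod_{i\in I}f_i,\qquad c_I:=\prod_{i\in I}\mathrm Ef_i,\qquad w_I:=\sum_{i\in I}(1-|\mathrm Ef_i|^2),$$
and put $D_I:=P_I-c_I$, $e_I:=\mathrm ED_I$ and $d_I:=\|D_I\|_2$. Since $1-|c_I|^2\le w_I$,
$$d_I^2=\mathrm E|P_I|^2-|c_I|^2-2\,\mathrm{Re}(\bar c_Ie_I)\le w_I+2|e_I|.\tag{A.1}$$
If $J$ immediately follows $I$, then
$$e_{I\cup J}=\mathrm{cov}(P_I,P_J)+e_I\,\mathrm EP_J+c_Ie_J.\tag{A.2}$$

*The covariance of adjacent products.* By adding factors equal to one, with trivial $\sigma$-fields, we may assume that $k$ is a power of two. Let $I$ and $J$ be adjacent dyadic intervals of equal length, with $I$ on the left. Put
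$$\Gamma(I,J):=\sup_{\xi,\eta}|\mathrm{cov}(\xi D_I,D_J\eta)|.$$
Here $|\xi|,|\eta|\le1$, the variable $\xi$ is measurable with respect to the $\sigma$-fields to the left of $I$, and $\eta$ with respect to those to the right of $J$. For singletons, $\Gamma(I,J)\le\varrho(1)d_Id_J$.

If the common length is $2h$, let $I',I'',J',J''$ be the four halves from left to right. We have
$$D_I=c_{I''}D_{I'}+P_{I'}D_{I''},\qquad D_J=c_{J'}D_{J''}+D_{J'}P_{J''}.$$
In particular $d_J\le d_{J'}+d_{J''}$, and
$$\begin{aligned}\mathrm{cov}(\xi D_I,D_J\eta)={}&c_{I''}\,\mathrm{cov}(\xi D_{I'},D_J\eta)+c_{J'}\,\mathrm{cov}(\xi P_{I'}D_{I''},D_{J''}\eta)\\&+\mathrm{cov}(\xi P_{I'}D_{I''},D_{J'}P_{J''}\eta).\end{aligned}$$
In the first two covariances, the arguments are separated by $h$ unused indices. The third is of the type that defines $\Gamma(I'',J')$. Hence
$$\Gamma(I,J)\le\varrho(h)\big(d_{I'}d_{J'}+d_{I'}d_{J''}+d_{I''}d_{J''}\big)+\Gamma(I'',J').\tag{A.3}$$

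*The bound in terms of $W$.* Put $E_j:=\sum|e_I|$, the sum being over the dyadic intervals of length $2^j$, and put $U_j:=W+2E_j$. Then $E_0=0$. By (A.1), the sum of $d_I^2$ over the same intervals is at most $U_j$.

By repeated use of (A.2), $E_m$ is at most the sum of $\Gamma(K',K'')$ over all dyadic intervals $K$ with $2\le|K|\le2^m$, where $K'$ and $K''$ are the halves of $K$. Iterate (A.3) in each of these terms until singletons are reached. All pairs $(I,J)$ generated by $K$ meet at the midpoint of $K$. Distinct dyadic intervals have distinct midpoints, so no pair is generated twice.

Consequently, a dyadic interval of length $h$ occurs in at most three of the products in (A.3). A singleton occurs in at most two of the final products $d_Id_J$. Using $2xy\le x^2+y^2$, we get
$$E_m\le\varrho(1)W+\frac32\sum_{j<m}\varrho(2^j)U_j.$$
Thus $U_m\le\{1+2\varrho(1)\}W+3\sum_{j<m}\varrho(2^j)U_j$. By induction,
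$$U_m\le\{1+2\varrho(1)\}W\prod_{j<m}\{1+3\varrho(2^j)\}\le e^{5R}W.$$
For $2^m=k$, this is the second bound in (3.1).

*The bound free of $W$.* We may assume $R\le1/10$, since the left-hand side of (3.1) is at most 2. Each index has weight at most one. We can therefore cut $\{1,\dots,k\}$ into consecutive intervals $I_1,\dots,I_q$ with $w_{I_j}\le2$ for all $j$ and $w_{I_j}\ge1$ for $j<q$.

The bound just proved gives $|e_{I_j}|\le e^{5R}-1$. Moreover $|c_{I_j}|\le e^{-1/2}$ for $j<q$. With $H_j:=I_j\cup\dots\cup I_q$, identity (A.2) yields
$$|e_{H_j}|\le\varrho(1)+e^{5R}-1+e^{-1/2}|e_{H_{j+1}}|.$$
Since $e^{5R}-1\le6.5R$, we conclude that $|e_{H_1}|\le7.5R/(1-e^{-1/2})\le20R$. □

### A.2. Proof of Theorem 3.2

Put $H:=\sum_{l\le k/2}\varrho_l/l$, which we may assume to be positive. By monotonicity,
$$\sum_{2^j<k}\varrho_{2^j}\le2\sum_{l<k}\varrho_l/l\le2(H+\varrho_1)\le4H.$$
Let $h_l:=\min(1,1/H)\varrho_l/(8l)$ for $1\le l\le k/2$, and $h_l:=0$ for larger $l$. Then $\sum_{l\ge1}h_l=\min(1,H)/8$, so that $h_0:=1-2\sum_{l\ge1}h_l\ge3/4$.

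Let $\mu$ give mass $h_0$ to every singleton $\{s\}\subset\mathbb Z$ and mass $h_l$ to every pair $\{s,s+l\}$. Let $\Pi$ be a Poisson process of points $(z,B)$ with intensity $\nu=z^{-2}\mathrm dz\otimes\mu$, $z>0$, and put
$$X_t:=\max\{z:(z,B)\in\Pi,\ t\in B\}.$$
This sequence is stationary and max-stable, with $F(u)=e^{-1/u}$ and $-u\log F_k(u)=k-\sum_{l\ge1}(k-l)h_l$. At $u=k$,
$$F_k(u)-F(u)^k\ge e^{-1}\sum_{l\ge1}(1-l/k)h_l\ge\frac{\min(1,H)}{16e}.$$
This gives the stated lower bound, because $64e<200$.

It remains to bound $\rho(l)$. Fix $t$. Let $\mathcal H_-\subset L_2(\nu)$ consist of the functions of $(z,B\cap(-\infty,t])$ that vanish when the intersection is empty. Define $\mathcal H_+$ in the same way with $[t+l,\infty)$. For $f\in\mathcal H_-$ and $g\in\mathcal H_+$, only pairs with one point on each side contribute to the inner product. Hence
$$|\langle f,g\rangle|\le\frac{\varrho_l}8\int\sum_{i,j\ge0}\frac{|f(z,\{t-i\})\,g(z,\{t+l+j\})|}{i+j+1}\,\frac{\mathrm dz}{z^2}\le\frac{\pi\varrho_l}{8h_0}\|f\|\,\|g\|\le\varrho_l\|f\|\,\|g\|,$$
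by Hilbert's inequality and the contribution of the singletons to the norms.

We use the Fock space isometry [18, Theorem 1.1]; see [6] for related computations of maximal correlations. For square-integrable functions $\xi,\eta$ of $\Pi$,
$$\mathrm{cov}(\xi,\eta)=\sum_{m\ge1}\frac1{m!}\langle T_m\xi,T_m\eta\rangle_{L_2(\nu^m)},\tag{A.4}$$
where $T_m\xi(x_1,\dots,x_m)$ is the expected $m$-fold difference of $\xi$ under the addition of the points $x_1,\dots,x_m$.

Suppose $\xi$ depends on $(X_s)_{s\le t}$ and $\eta$ on $(X_s)_{s\ge t+l}$. Then $T_m\xi\in\mathcal H_-^{\otimes m}$ and $T_m\eta\in\mathcal H_+^{\otimes m}$. The product of the projections on these two spaces has norm at most $\varrho_l^m\le\varrho_l$. The Cauchy–Schwarz inequality and (A.4) now give $|\mathrm{corr}(\xi,\eta)|\le\varrho_l$. □

### A.3. Proof of Theorem 3.3

Write $d(\cdot,\cdot)$ for the Kolmogorov distance between laws, and put $L:=\log(1/R)$. The letter $C$ denotes absolute constants, and a star indicates that the summands have been made independent.

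*Two summands.* Let $\xi,\eta$ have maximal correlation at most $R$, and suppose that each is nonzero with probability at most $p$. We claim that
$$d(\xi+\eta,\xi^*+\eta^*)\le CpRL.\tag{A.5}$$
We may take $p\le1$. Write $\xi$ and $\eta$ as nondecreasing functions of uniform variables $U$ and $U'$. This may require independent randomization, which does not change the maximal correlation. Let $\nu$ be the law of $(U,U')$ minus Lebesgue measure on the unit square. It integrates functions of one coordinate to zero, so the difference of the two distribution functions at $x$ is the $\nu$-integral of
$$I(\xi+\eta\le x)-I(\xi\le x)-I(\eta\le x)+I(0\le x).$$
This function vanishes outside $\{\xi\ne0,\eta\ne0\}$, a union of at most four disjoint rectangles with sides at most $p$. Each of its four terms is the indicator of a lower set. It thus suffices to bound $|\nu(H\cap Q)|$ for a lower set $H$ and such a rectangle $Q$.

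Subdivide $Q$ dyadically. A subrectangle of generation $m$ has $\nu$-measure at most $Rp2^{-m}$ in absolute value. Call it mixed if it meets both $H$ and its complement. Each ascending diagonal contains at most one mixed subrectangle, so there are at most $2^{m+1}$ of them.

At most $2^{m+2}$ maximal subrectangles inside $H$ are therefore of generation $m$, and they contribute at most $4Rp$. The mixed subrectangles of generation $M$ have total mass at most $2^{1-M}p^2+2Rp$ under either probability measure. Taking $M=\lceil\log_2(1/R)\rceil$ proves (A.5).

*Sparse sums.* Let $V_i$ be $\mathcal G_i$-measurable with $\sum_i\Pr(V_i\ne0)\le\lambda$, where $1\le\lambda\le1/R$. We claim that
$$d\Big(\sum_iV_i,\sum_iV_i^*\Big)\le C\lambda RL^2.\tag{A.6}$$
For an interval $I$, put $p_I:=\sum_{i\in I}\Pr(V_i\ne0)$ and $\Delta_I:=d(\sum_IV_i,\sum_IV_i^*)$. Split $I$ into consecutive parts $I',\{i\},I''$ with $p_{I'},p_{I''}\le p_I/2$, where $I'$ and $I''$ may be empty. Convolution does not increase $d$, so two applications of (A.5) give
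$$\Delta_I\le\Delta_{I'}+\Delta_{I''}+Cp_IRL.\tag{A.7}$$

Next, let $N$ count the nonzero $V_i$ with $i\in I$, and put $g(y):=I(y\le x)-I(0\le x)$. Then $|g(\sum_IV_i)-\sum_Ig(V_i)|\le2N(N-1)$. By (3.2), $\mathrm EN(N-1)\le p_I^2+CRp_I$, both for the given and for the independent summands. Hence
$$\Delta_I\le Cp_I(p_I+R).\tag{A.8}$$
Apply (A.7) for $m$ rounds, and then apply (A.8) to the remaining intervals. The distance in (A.6) is at most $C\lambda(mRL+\lambda2^{-m}+R)$. The choice $m=\lceil\log_2(\lambda/R)\rceil$ proves the claim.

*General sums.* As in Kolmogorov [17], we separate small values from rare large ones. Shift each $Y_i$ so that it has median zero. Put
$$S:=\sum_iY_i,\qquad\lambda:=(RL^2)^{-2/3}\in[1,1/R],\qquad G(a):=\sum_i\mathrm E\min(1,Y_i^2/a^2).$$
Let $a>0$ satisfy $G(a)\le\lambda$. Put $V:=\sum_iY_iI(|Y_i|>a)$ and $b:=\mathrm E(S-V)$. Then (A.6) applies to $V$, and (3.2) gives $\mathrm E|S-V-b|\le Ca\sqrt\lambda$.

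Let $\kappa(s):=\mathrm Ee^{\mathrm isS}-\mathrm Ee^{\mathrm is(V+b)}$, and define $\kappa^*$ likewise. Both are bounded in absolute value by $Ca\sqrt\lambda|s|$, and Theorem 3.1 gives $|\kappa-\kappa^*|\le40R$.

Let $Z$ be an independent variable with the triangular density on $[-a,a]$. Its characteristic function is bounded by $\min\{1,4/(as)^2\}$. Apply Fourier inversion to the difference of the distribution functions of $S+Z$ and $V+b+Z$, and to its starred version. This gives
$$d(S+Z,S^*+Z)\le d(V,V^*)+C\int_0^\infty\min(R,\sqrt\lambda s)\min(1,s^{-2})\,\frac{\mathrm ds}s\le C\lambda RL^2.$$

If $G(a)\le\lambda$ for all $a>0$, let $a\downarrow0$ to obtain the same bound for $d(S,S^*)$. Otherwise choose $a$ with $G(a)=\lambda$. Since $|Z|\le a$,
$$d(S,S^*)\le d(S+Z,S^*+Z)+2\sup_x\Pr(x\le S^*\le x+a).$$
Esseen's inequality [11] bounds the supremum by $C\{\sum_i\mathrm E\min(1,\tilde Y_i^2/a^2)\}^{-1/2}$, where $\tilde Y_i$ is the difference of two independent copies of $Y_i$. As the medians are zero, $\Pr(|\tilde Y_i|>y)\ge\Pr(|Y_i|>y)/2$. The supremum is thus at most $C\lambda^{-1/2}$. Finally, $\lambda RL^2=\lambda^{-1/2}=(RL^2)^{1/3}$. □

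### A.4. Proof of Corollary 3.4

For the shortened blocks, $\varrho(d)\le\rho((d-1)r+l)$. Hence $\varrho(1)\le\rho(l)$ and $\varrho(2^j)\le\rho(2^{j-1}r)$ for $j\ge1$. Part (i) follows from Theorems 3.1 and 3.3.

For (ii), we may assume $k=\lfloor n/r\rfloor\ge2$. Form $\lfloor r/l\rfloor$ disjoint sets of indices, each consisting of $l$ consecutive residue classes modulo $r$. For each set, consider the event that $M_n>u$ and that all exceedances up to time $n$ fall in that set. These events are disjoint, so one of them has probability at most $2l/r$. Deleting the corresponding set changes $F_n(u)$ by at most that amount.

There remain at most $k+2$ intervals, of which at least $k-1$ have the full length $r-l$. By Theorem 3.1, the probability that they contain no exceedance is within $20\varepsilon_{r,l}$ of a number in $[F_r^{k+2},F_{r-l}^{k-1}]$, where we omit the argument $u$. This interval also contains $F_r^{n/r}$, so it suffices to bound its length.

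By stationarity, $s\mapsto1-F_s$ has nonincreasing increments. With $z:=1-F_{r-l}$, this gives $F_{r-l}-F_r\le2zl/r$. Therefore
$$F_{r-l}^{k-1}-F_r^{k+2}\le(k-1)(1-z)^{k-2}\,\frac{2zl}r+3F_r^{k-1}(1-F_r)\le\frac{2l}r+\frac3k.$$
Since $3/k\le6r/n$, the proof is complete. □

## Appendix B: Proofs for Section 4

### B.1. Proof of Theorem 4.1

Fix $x>0$ and $s\in[0,1)$, and put $u=u_r(x)$ and $N^{(i)}=N_{(i-1)r,ir}(u)$. We use random thinning, whose relation to cluster sizes was studied in [30]. Retain each index independently with probability $1-s$. Given the data, $s^{N^{(i)}}$ is the probability that block $i$ has no retained exceedance, with $0^0=1$.

The retained sets in different blocks are independent, and $u=u_{Kr}(Kx)$. Averaging condition $D(u_n(Kx))$ over these sets shows that, for fixed $K$ and $r\to\infty$,
$$\mathrm{cov}\big(s^{N^{(i)}},s^{N^{(j)}}\big)\to0,\qquad i,j\le K,\ |i-j|\ge2.$$
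The average of $K$ consecutive terms $s^{N^{(i)}}$ thus has variance at most $3/K+o(1)$. By stationarity and the triangle inequality, the average of $k\ge K$ terms has standard deviation at most $\{3/K+o(1)\}^{1/2}+K/k$. As $K$ is arbitrary,
$$\Big\|\frac1k\sum_{i=1}^ks^{N^{(i)}}-\mathrm Es^{N^{(1)}}\Big\|_2\to0\qquad\text{whenever }r,k\to\infty.\tag{B.1}$$
The sliding estimator is a convex combination of $r$ disjoint blocks averages, one for each offset, each with at least $k-1$ terms. Taking $s=0$, we obtain for both versions and every block sequence
$$\hat F^{\rm m}_{n,r}(u_r(x))\xrightarrow{p}e^{-\theta x}.\tag{B.2}$$

*(a) implies (b).* As $s\uparrow1$, the function $(1-s^N)/(1-s)$ increases to $N$. By uniform integrability, the convergence for $N=N^{(1)}$ holds in $L_1$, uniformly in $r$. Hence (B.1) gives $\hat\tau_{n,r}(u_r(x))\xrightarrow{p}x$. Together with (B.2), this proves the assertion on $\hat\theta^{\rm m}$.

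For $x<\tau<y$, relation (2.1) shows that $u_r(y)<\hat u\le u_r(x)$ with probability tending to one. Now (b) follows from (B.2) and monotonicity.

*(b) implies (a).* Suppose that (a) fails at $x$. The variables $N_r(u_r(x))$ have mean $x$, so some subsequence converges in law to a variable with mean $x'<x$. Fix $\tau\in(x',x)$. For fixed $K$, Markov's inequality gives, along this subsequence,
$$\Pr\big\{\hat\tau_{Kr,r}(u_r(x))>\tau\big\}\le\tau^{-1}\mathrm E\min(N^{(1)},K\tau)\le x'/\tau+o(1).$$
Choose $r(K)$ increasing so that the remainder is at most $1/K$. Put $r_n:=r(K)$ for $Kr(K)\le n<(K+1)r(K+1)$. This is a block sequence.

Along $n=Kr(K)$, the event $\hat u\le u_r(x)$ has probability bounded away from zero. On this event, (B.2) gives $\tilde\theta^{\rm m}_{n,r}(\tau)\ge\theta x/\tau+o_p(1)$, which contradicts (b). □

### B.2. Proof of Theorem 4.2

Put $c:=1/\theta-1$, and let $(Z_t)$ be iid unit Fréchet. We choose integers $n_1<n_2<\cdots$ inductively. Given $n_j$, let $\Pi_j$ be an independent Poisson process on $(j,j+1]\times\mathbb Z$ with intensity $(c/n_j)z^{-2}\mathrm dz$ times counting measure. Say that a point $(z,s)\in\Pi_j$ has height $z$ and covers the times $s,\dots,s+n_j-1$.

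Let $X_t^{(j)}$ be the maximum of $Z_t$ and the heights of the points of $\Pi_1,\dots,\Pi_{j-1}$ that cover $t$. This sequence is stationary and finitely dependent, with continuous margins. It agrees with $(Z_t)$ above level $j$, so its extremal index is 1. Choose $n_j$ so that $\Pr\{|T_{n_j}(X^{(j)})-1|>1/j\}\le1/j$. Finally, put $X_t:=\lim_jX_t^{(j)}$.

For $u\ge j$, the expected number of points higher than $u$ that cover one of the times $1,\dots,n$ is at most
$$(c/u)\{1+(n-1)/n_j\},$$
with equality for $n=1$. The margin $F$ is continuous, and $F(u)=e^{-(1+c)/u}$ for $u\ge1$. Moreover $-\log F_n(u)\sim n/u$ when $u$ is of order $n$. Thus $X$ has extremal index $1/(1+c)=\theta$.

The same bound shows that $X$ and $X^{(j)}$ agree up to time $n_j$ with probability at least $1-2c/j$. Hence $T_{n_j}(X)\xrightarrow{p}1$.

If $l\ge n_j$, the probability that some point covers both $t$ and $t+l$ is at most $c/j$. Deleting all such points makes $(X_s)_{s\le t}$ and $(X_s)_{s\ge t+l}$ independent. The coefficient of absolute regularity at lag $l$ is therefore at most $3c/j$. □

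### B.3. Proof of Theorem 4.3

Put $A:=e^{5\bar\rho(1)}$. For variables measurable with respect to the $\sigma$-fields $\mathcal F_{a,b}$ of disjoint intervals, (3.2) gives
$$\mathrm{var}\Big(\sum_iY_i\Big)\le A\sum_i\mathrm{var}(Y_i).\tag{B.3}$$

**Lemma B.1.** *Assume (2.2). For each $c>0$, the variables $N_s^2(u)$ with $u\ge u_0$ and $s\bar F(u)\le c$ are uniformly integrable.*

*Proof.* Put $p=\bar F(u)$ and $\chi(t)=\Pr(X_1>u,X_{1+t}>u)$. By stationarity and (B.3),
$$h\sum_{t=2h}^{4h}\chi(t)\le\mathrm E[N_{0,h}N_{2h,5h}]\le3h^2p^2+2A\rho(h)hp.$$
Divide by $h$ and sum over those $h=m,2m,4m,\dots$ that do not exceed $s/2$. This gives $\sum_{t=2m}^s\chi(t)\le p\{3sp+2A\bar\rho(m)\}$.

Let $Q$ count the unordered pairs of exceedance times in $\{1,\dots,s\}$ at distance at least $2m$. Then $N_s^2\le2Q+4mN_s$, so that $N_s^2\le4Q$ if $N_s\ge8m$. Hence
$$\mathrm E[N_s^2I(N_s\ge8m)]\le4sp\{3sp+2A\bar\rho(m)\}.$$

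Now suppose $sp\le c$ and $s\ge K$. Cut $\{1,\dots,s\}$ into $K$ intervals of length at most $2s/K$, with counts $N^{(i)}$. Put $Z:=\sum_iN^{(i)}I(N^{(i)}\ge8m)$ and $\delta:=4c\{6c/K+2A\bar\rho(m)\}$. The last display, applied to each interval, and (B.3) give $\mathrm EZ\le\delta$ and $\mathrm{var}(Z)\le A\delta$. Since $N_s\le8mK+Z$,
$$\mathrm E(N_s-8mK)_+^2\le A\delta+\delta^2.$$
This holds trivially for $s<K$ too, and $\delta\to0$ as $m,K\to\infty$. □

We now prove the theorem, omitting the index $n$. Choose an integer $b$, at least as large as all the window lengths, such that $bp$ is bounded away from zero and infinity. Put $q:=\lceil n/b\rceil$, which is of order $np$.

Write $S=\sum_{i=1}^qY_i$, where $Y_i$ collects the terms $h_{n,t}$ with $(i-1)b\le t<ib$. Then $Y_i$ is $\mathcal F_{(i-1)b,(i+1)b}$-measurable and $|Y_i|\le CN_{(i-1)b,(i+1)b}(u)$. By Lemma B.1, the $Y_i^2$ are uniformly integrable. These $\sigma$-fields have $\varrho(d)\le\rho(d-1)$ for $d\ge2$, so that $R\le1+\bar\rho(1)$. By (3.2), the variance of any sum of distinct $Y_i$ is at most a constant times the number of terms. In particular, $\sigma_n^2$ is bounded.

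Fix an integer $g\ge2$. Out of every $g^2$ consecutive terms, delete the last $g$ and call the sum of the others $Z_j$. The deleted terms sum to a variable with variance $O(q/g)$. The $\sigma$-fields of the $Z_j$ have $R\le\varepsilon_{g^2,g}$. Hence, by (3.2) and the Cauchy–Schwarz inequality,
$$\Big|\mathrm{var}(S)-\sum_j\mathrm{var}(Z_j)\Big|\le Cq\,(g^{-1/2}+\varepsilon_{g^2,g}),\tag{B.4}$$
with $C$ independent of $g$ and $n$.

By Theorem 3.1, replacing the $Z_j$ by independent copies changes the characteristic function of their sum by at most $20\varepsilon_{g^2,g}$. For fixed $g$, the $Z_j^2$ are uniformly integrable. The centred independent copies, divided by $\sqrt{np}$, thus satisfy the Lindeberg condition. The absolute value of the difference in the theorem therefore has limit superior $O(g^{-1/2}+\varepsilon_{g^2,g})$. Let $g\to\infty$. □

### B.4. Proof of Corollary 4.4

Write $r=r_n$, $k=k_n$ and $u=u_r(\tau)$, and omit the indices of the estimators. By monotonicity, $F_s(u)\to e^{-\alpha y}$ whenever $s/r\to y>0$.

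*Variances and covariances.* Take two disjoint intervals of length $O(r)$. To each attach either its exceedance count or the indicator that this count is zero. The two variables are asymptotically uncorrelated, uniformly in the intervals. Indeed, deleting $\lceil\sqrt r\rceil$ indices from the end of one interval changes its variable by $o(1)$ in $L_2$, by (B.3), and $\rho(\lceil\sqrt r\rceil)\to0$.

Note also that $\mathrm{cov}\{I(M_r\le u),N_r(u)\}=-\tau F_r(u)$. Put $J_t:=I(M_{t,t+r}\le u)$. For a fixed integer $G$, it follows that
$$\begin{aligned}\mathrm{var}(N_{Gr})&=G\,\mathrm{var}(N_r)+o(1),\\\mathrm{cov}(J_t,N_{Gr})&=-\tau e^{-\alpha}\min(1,G-t/r)+o(1),\\\mathrm{cov}(J_t,J_{t'})&=e^{-\alpha\{1+\min(1,|t-t'|/r)\}}-e^{-2\alpha}+o(1),\end{aligned}$$
uniformly in $0\le t,t'<Gr$.

The variables $k(1-\hat F^{\rm m})$ and $k\hat\tau$ are blocks statistics. Apply (B.4) to their linear combinations with $b=r$, and evaluate the variances of the $Z_j$ by the last display with $G=g^2-g$. Letting $n\to\infty$ and then $g\to\infty$ gives
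$$k\,\mathrm{var}(\hat\tau)-\mathrm{var}(N_r)\to0,\qquad k\,\mathrm{cov}(\hat F^{\rm m},\hat\tau)\to-\tau e^{-\alpha},$$
$$k\,\mathrm{var}(\hat F^{\rm dj})\to e^{-\alpha}(1-e^{-\alpha}),\qquad k\,\mathrm{var}(\hat F^{\rm sl})\to2\int_0^1(e^{-\alpha(1+y)}-e^{-2\alpha})\,\mathrm dy.$$

By (B.3), $c_r^2$ is bounded. For fixed $K$ and $s=\lfloor r/K\rfloor$, we have $\mathrm{var}(N_r)=K\,\mathrm{var}(N_s)+o(1)$. The Cauchy–Schwarz inequality gives $\mathrm EN_s^2\ge(\mathrm EN_s)^2/(1-F_s)$. Hence
$$\liminf_r\mathrm{var}(N_r)\ge\frac{\tau^2}{K(e^{\alpha/K}-1)}.$$
The right-hand side tends to $\tau/\theta$ as $K\to\infty$. Thus $\liminf c_r^2\ge0$, and $v_r^{\rm m}$ is eventually bounded away from zero.

*Deterministic threshold.* The variables $\xi_n:=\sqrt k\{\hat\tau(u)-\tau\}$ and $\eta_n:=\sqrt k\{\hat F^{\rm m}(u)-F_r(u)\}$ are tight. By Taylor's formula,
$$\sqrt k\{\hat\theta^{\rm m}(u)-\theta_r(u)\}=-(e^\alpha\eta_n+\theta\xi_n)/\tau+o_p(1).\tag{B.5}$$
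By the limits above, the leading term has variance $v_r^{\rm m}+o(1)$. Theorem 4.3 gives the first limit law.

*Random threshold.* We use a monotonicity argument in the manner of Ghosh [12]. For fixed $z$, put $u^z:=u_r(\tau+z/\sqrt k)$. By (B.3), applied offset by offset in the sliding case, the variances of $\hat\tau(u^z)-\hat\tau(u)$ and $\hat F^{\rm m}(u^z)-\hat F^{\rm m}(u)$ are $O(k^{-3/2})$. Computing the means with the help of (4.2), we find
$$\sqrt k\{\hat\tau(u^z)-\tau\}=\xi_n+z+o_p(1),\qquad\sqrt k\{\hat F^{\rm m}(u^z)-e^{-\alpha}\}=\eta_n-\theta e^{-\alpha}z+o_p(1).$$

These expansions hold simultaneously on any finite grid of mesh $\delta$. If the grid is long enough, then with probability close to one it contains points $z,z'$ with $\xi_n+z\in[-2\delta,-\delta]$ and $\xi_n+z'\in[\delta,2\delta]$. Outside an event of vanishing probability, (2.1) then gives $u^{z'}<\hat u\le u^z$. Since $\hat F^{\rm m}$ is monotone and $\delta$ is arbitrary,
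$$\sqrt k\{\hat F^{\rm m}(\hat u)-e^{-\alpha}\}=\eta_n+\theta e^{-\alpha}\xi_n+o_p(1).$$
Hence $\sqrt k(\tilde\theta^{\rm m}-\theta)$ also equals the right-hand side of (B.5). □

## Appendix C: Proof of Proposition 5.1

Condition (2.2) implies Leadbetter's condition and, by Lemma B.1, statement (a) of Theorem 4.1. Thus $\tilde\theta^{\rm sl}\xrightarrow{p}\theta$. Moreover, for $x<\tau<y$, we have $u_r(y)<\hat u\le u_r(x)$ with probability tending to one.

Let $Q_n(u)$ be the average of $N^2_{t,t+r}(u)$ over $0\le t\le n-r$. For fixed $x$, we have $Q_n(u_r(x))-\mathrm EN_r^2(u_r(x))\to0$ in $L_1$. Indeed, after truncation of the terms at a fixed level, the variance is $O(1/k)$ by (B.3), applied offset by offset. The truncation error is uniformly small in $L_1$ by Lemma B.1.

Next, (B.3) gives $\|N_r(u_r(x))-N_r(u_r(\tau))\|_2^2\le A|x-\tau|+|x-\tau|^2$. The functions $x\mapsto\mathrm EN_r^2(u_r(x))$ are therefore equicontinuous at $\tau$. Since $Q_n$ is monotone,
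$$Q_n(\hat u)-\tau^2-\mathrm{var}\{N_r(u_r(\tau))\}\xrightarrow{p}0,$$
and the proposition follows. □

## References

[1] Berghaus, B. and Bücher, A. (2018). Weak convergence of a pseudo maximum likelihood estimator for the extremal index. *Ann. Statist.* **46** 2307–2335.

[2] Bradley, R. C. (1987). The central limit question under ρ-mixing. *Rocky Mountain J. Math.* **17** 95–114.

[3] Bradley, R. C. (2007). *Introduction to Strong Mixing Conditions*. Kendrick Press.

[4] Braverman, M., Rao, A., Raz, R. and Yehudayoff, A. (2014). Pseudorandom generators for regular branching programs. *SIAM J. Comput.* **43** 973–986.

[5] Bücher, A. and Jennessen, T. (2020). Method of moments estimators for the extremal index of a stationary time series. *Electron. J. Stat.* **14** 3103–3156.

[6] Chang, Y. and Chen, Q. (2024). On the maximal correlation of some stochastic processes. arXiv:2411.17109.

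[7] Cissokho, Y. and Kulik, R. (2021). Estimation of cluster functionals for regularly varying time series: sliding blocks estimators. *Electron. J. Stat.* **15** 2777–2831.

[8] de Haan, L., Resnick, S. I., Rootzén, H. and de Vries, C. G. (1989). Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes. *Stochastic Process. Appl.* **32** 213–224.

[9] Drees, H. and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. *Bernoulli* **27** 1239–1269.

[10] Drees, H. and Rootzén, H. (2010). Limit theorems for empirical processes of cluster functionals. *Ann. Statist.* **38** 2145–2186.

[11] Esseen, C. G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

[12] Ghosh, J. K. (1971). A new proof of the Bahadur representation of quantiles and an application. *Ann. Math. Statist.* **42** 1957–1961.

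[13] Golowich, L. and Vadhan, S. (2022). Pseudorandomness of expander random walks for symmetric functions and permutation branching programs. In *37th Computational Complexity Conference*.

[14] Hsing, T. (1991). Estimating the parameters of rare events. *Stochastic Process. Appl.* **37** 117–139.

[15] Hsing, T., Hüsler, J. and Leadbetter, M. R. (1988). On the exceedance point process for a stationary sequence. *Probab. Theory Related Fields* **78** 97–112.

[16] Ibragimov, I. A. (1975). A note on the central limit theorem for dependent random variables. *Theory Probab. Appl.* **20** 135–141.

[17] Kolmogorov, A. N. (1956). Two uniform limit theorems for sums of independent random variables. *Theory Probab. Appl.* **1** 384–394.

[18] Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields* **150** 663–690.

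[19] Leadbetter, M. R. (1974). On extreme values in stationary sequences. *Z. Wahrsch. Verw. Gebiete* **28** 289–303.

[20] Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. *Z. Wahrsch. Verw. Gebiete* **65** 291–306.

[21] Matsui, M. (2026). Can we further improve the central limit theorem for stationary ρ-mixing sequences? arXiv:2609.04638.

[22] Nagaev, S. V. (1957). Some limit theorems for stationary Markov chains. *Theory Probab. Appl.* **2** 378–406.

[23] Robert, C. Y. (2009). Inference for the limiting cluster size distribution of extreme values. *Ann. Statist.* **37** 271–310.

[24] Robert, C. Y., Segers, J. and Ferro, C. A. T. (2009). A sliding blocks estimator for the extremal index. *Electron. J. Stat.* **3** 993–1020.

[25] Roberts, G. O. and Rosenthal, J. S. (1997). Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* **2** 13–25.

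[26] Smith, R. L. (1988). A counterexample concerning the extremal index. *Adv. in Appl. Probab.* **20** 681–683.

[27] Tyran-Kamińska, M. (2010). Convergence to Lévy stable processes under some weak dependence conditions. *Stochastic Process. Appl.* **120** 1629–1650.

[28] Utev, S. A. (1990). The central limit theorem for φ-mixing arrays of random variables. *Theory Probab. Appl.* **35** 131–139.

[29] Volkonskii, V. A. and Rozanov, Yu. A. (1959). Some limit theorems for random functions I. *Theory Probab. Appl.* **4** 178–197.

[30] Weissman, I. and Cohen, U. (1995). The extremal index and clustering of high values for derived stationary sequences. *J. Appl. Probab.* **32** 972–981.
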